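\documentclass{amsart}
\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\mathscr{G}}
\newcommand{\sw}{\mathscr{S}}
\newcommand{\src}{\mathscr{S}_{r,c}(\mathscr{G}^T)}
\newcommand{\cc}{C_c^{\infty}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\newcommand{\hind}{\overline{\operatorname{ind}}\,}

\title[The analytic index of order $k$ for Lie groupoids]
{A short construction of the analytic index of order $k$ for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K56; Secondary 58H05, 58J40}
\keywords{Lie groupoids, tangent groupoid, $K$-theory, pseudodifferential operators}

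\begin{document}

\begin{abstract}
Carrillo Rouse attached to a Lie groupoid $\gr$ an index morphism with
values in the $K$-theory of $C_c^k(\gr)$ modulo homotopy, computed by a
Schwartz algebra on the tangent groupoid. We give a simpler proof of his
theorem. After the change of parameter $t=\exp(1-1/\lambda)$, the elements
of that algebra are ordinary pseudodifferential operators on
$\gr\times[0,1]$, and the theorem reduces to the homotopy invariance of the
index. The proof also covers $k=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gr\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. An
elliptic $\gr$-pseudodifferential operator $P$ has a symbol class
$[\sigma_P]\in K^0(A^*)$ and an index $\ind P\in K_0(\cc(\gr))$. The first
does not determine the second \cite{Co}. It does determine the image of the
second under $j:K_0(\cc(\gr))\to K_0(C_r^*(\gr))$, and the usual analytic
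index is the morphism $\ind_a$ with $\ind_a[\sigma_P]=j(\ind P)$; see
\cite{MP}. Cyclic cocycles, however, need not extend to $C_r^*(\gr)$.

For this reason Carrillo Rouse \cite{CR1} introduced the quotient
$K_0^{h,k}(\gr)$ of $K_0(C_c^k(\gr))$ by homotopy, for $k\in\Nat$. His main
theorem provides a morphism $\ind_a^{h,k}$ and a commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix@C=3.5em{
\mathrm{Ell}(\gr)\ar[dd]_{\mathrm{symb}}\ar[r]^-{\ind} & K_0(\cc(\gr))\ar[d]\\
 & K_0^{h,k}(\gr)\ar[d]\\
K^0(A^*)\ar[r]_-{\ind_a}\ar[ru]^{\ind_a^{h,k}} & K_0(C_r^*(\gr)).
}}
\end{equation}
It also gives the deformation formula $\ind_a^{h,k}\circ e_0=e_1^{h,k}$,
where $e_0$ and $e_1^{h,k}$ come from the two evaluations of a Schwartz
algebra $\src$ on the tangent groupoid.

The proof outlined in \cite{CR1}, and completed in \cite{CR2,CR3}, takes this
formula as the definition. One shows that $e_0$ is onto $\sw(A^*)$, that
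$\sw(A^*)$ is stable under holomorphic calculus, and, by the
pseudodifferential calculus of $\gr^T$, that $e_0$ is onto in $K$-theory.
One then identifies the kernel $J$ of $e_0$, maps a power $J^N$, with $N$
depending on $k$, into $C_c^k(\gr\times[0,1])$, and lifts $K_0(J)$ to
$K_0(J^N)$.

The proof below needs none of these steps. It rests on the fact, immediate
from the definitions, that the two ends of an operator on the cylinder
$\gr\times[0,1]$ which has a parametrix have homotopic indices.
\begin{itemize}
\item[(a)] This fact makes $[\sigma_P]\mapsto\ind P$ well defined modulo
homotopy. We take that map as the definition of $\ind_a^{h,k}$.
\item[(b)] If $a$ is a symbol of order zero and $t=\exp(1-1/\lambda)$, then
$a(x,t\xi)$ is a symbol on the cylinder, of every positive order. As a
result $\src$ acts by pseudodifferential operators on the cylinder.
\item[(c)] An idempotent over $\src$ can therefore serve as the target of an
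operator on the cylinder. There is such an operator which has a parametrix
and is the identity at $\lambda=0$. Its index at $\lambda=1$ is the
difference of the two sides of the deformation formula.
\end{itemize}
No derivatives are lost, so we also obtain the case $k=\infty$, which is not
in \cite{CR1} and implies all the others. The price is that we use
H\"ormander's symbol classes $S^m$, and not only classical symbols.

Several ingredients are borrowed. Item (a) is the construction of Atiyah and
Singer \cite{AS}; indices taken modulo homotopies with controlled supports
also occur in \cite{CM,PPT}. The estimate in (b) is a differentiable version
of the classical fact that $a(x,t\xi)\to a(x,0)$ in $S^\varepsilon$ for all
$\varepsilon>0$ \cite[Proposition 18.1.2]{Ho}. The closest antecedent of our
Proposition \ref{Phi} is due to Debord and Skandalis \cite[\S3.1]{DS}. They
show that the action of a Schwartz element $f$ on $\cc(\gr)$ extends
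smoothly to $t=0$, where it is multiplication by $\hat f_0|_M$. What we add
is the flat change of parameter, which puts this action inside the ordinary
calculus, and the argument (c).

Section 2 states the standard facts that we use, and Section 3 recalls the
definition of $\src$. Section 4 proves (b). The theorem is stated and proved
in Section 5.

\section{Lie groupoids}

Lie groupoids are Hausdorff and may have boundary or corners. The source
fibres $\gr_x$ have no boundary, and $q$ is their dimension. We identify
$A=\ker ds|_M$ with the normal bundle of $M$ in $\gr$. We fix a metric on
$A$ and a smooth Haar system given by densities, and we put
$\jp\xi=(1+|\xi|^2)^{1/2}$. For an algebra $R$, we write $R^+$ for $R$ with
a unit adjoined.

\subsection{Quasi-isomorphisms}

Let $I$ be an ideal of $R$, and let $E,F$ be idempotent matrices over $R^+$.
The notation $T:E\to F$ means that $T$ is a matrix over $R^+$ with $T=FTE$.
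Such a $T$ is a \emph{quasi-isomorphism} if there is $Q:F\to E$ such that
$QT-E$ and $TQ-F$ have entries in $I$. It then has an index
$\ind T\in K_0(I)$, namely the class of $(E,F,T)$ in the relative group of
$R^+\to R^+/I$, which is $K_0(I)$ by excision. We use its formal properties
(\cite[II.9.$\alpha$]{Co}, \cite[II.2]{We}).
\begin{itemize}
\item[(K1)] The index is natural in $(R,I)$ and depends only on $T$ modulo
$I$. It is additive under direct sums and under composition, and it vanishes
on isomorphisms.
\item[(K2)] If $p$ is an idempotent matrix over $I^+$ with scalar part
$p_\infty$, then $p_\infty p:p\to p_\infty$ has index $[p]-[p_\infty]$.
\end{itemize}

\subsection{Pseudodifferential operators}

For real $m$, let $S^m=S^m(A^*)$ be the space of smooth functions on $A^*$
that are supported over a compact subset of $M$ and satisfy
\[
|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le
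C_{\alpha\beta}\jp\xi^{m-|\alpha|}
\]
in local trivializations, locally uniformly in $x$. The intersection of
these spaces is the Schwartz algebra $\sw(A^*)$. The fibrewise Fourier
transform $g\mapsto\hat g$ identifies the convolution algebra $\sw(A)$ with
it. We write $a\mapsto\check a$ for the inverse transform.

Fix a tubular neighbourhood $\theta:A\to\gr$ with $\theta(A_x)\subset\gr_x$.
Fix also a smooth function $\chi$ on $A$, equal to $1$ for $|v|\le1$ and to
$0$ for $|v|\ge2$. Let $\Op(a)$ be left convolution by the compactly
supported distribution $(\chi\check a)\circ\theta^{-1}$, and set
\[
\Psi^m(\gr)=\Op(S^m)+\cc(\gr),\qquad \Psi(\gr)=\bigcup_m\Psi^m(\gr).
\]
If $a$ does not depend on $\xi$, then $\Op(a)$ is a multiplication operator,
which we also denote by $a$. We extend $\Op$ to adjoined units and to
matrices. The basic facts of the calculus are as follows.
\begin{itemize}
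\item[(P1)] $\Psi(\gr)$ is a filtered algebra, $\cc(\gr)$ is an ideal in it,
and $\Op(a)\Op(a')-\Op(aa')\in\Psi^{m+m'-1}(\gr)$ for $a\in S^m$ and
$a'\in S^{m'}$.
\item[(P2)] If $Z$ is a square matrix of operators of negative order, then
$1-Z$ is invertible modulo $\cc(\gr)$. Hence $T:E\to F$ is a
quasi-isomorphism for $(\Psi(\gr),\cc(\gr))$ as soon as it has an inverse
modulo operators of negative order.
\end{itemize}
These are the composition theorem and the asymptotic Neumann series of
\cite[\S18.1]{Ho}, on the fibres $\gr_x$ and with $x$ as a smooth parameter.
For the groupoid formulation see \cite{MP,NWX} (classical symbols) and
\cite{LV} (H\"ormander's classes).

Put $S^{0+}=\bigcap_{\varepsilon>0}S^\varepsilon$. For a matrix $a$ over
$(S^{0+})^+$, we say that $T$ \emph{has symbol} $a$ if $T-\Op(a)$ has
negative order. By (P1), if $T$ and $T'$ have symbols $a$ and $a'$, then
$TT'$ has symbol $aa'$.

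\subsection{Symbol classes}

Identify $A^*$ with the interior of its closed unit ball bundle $B$ by
$\xi\mapsto\xi/\jp\xi$. Then $\sw(A^*)\subset\cc(B)\subset S^0$, and the
elements of $\cc(B)$ that vanish on the sphere bundle $\partial B$ lie in
$S^{-1}$.

Let $E,F$ be idempotent matrices over $\cc(M)^+$. An \emph{elliptic symbol}
is a matrix $\sigma:E\to F$ over $\cc(B)^+$ that has an inverse
$\sigma':F\to E$ modulo the elements of $\cc(B)$ vanishing on $\partial B$.
Its class $[\sigma]\in K^0(A^*)$ is its index for the pair
$(C_0(B),C_0(A^*))$. The usual description of $K^0(B,\partial B)$ by triples
(\cite[\S2]{AS}, \cite[II.2]{Ka}), with smooth representatives, reads as
follows.
\begin{itemize}
\item[(K3)] $K^0(A^*)$ is the abelian group generated by the isomorphism
classes of elliptic symbols, with three relations: direct sum is addition,
smoothly homotopic symbols are equal, and isomorphisms $E\to F$ independent
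of $\xi$ are zero.
\end{itemize}

An operator $P:E\to F$ is \emph{elliptic of order $m$} if
$P-\Op(\jp\xi^m\sigma)$ has order $m-1$ for some elliptic symbol
$\sigma:E\to F$. It is then a quasi-isomorphism, and $[\sigma_P]=[\sigma]$.
When $m\ne0$ it is understood that $M$ is compact and that scalar parts are
zero. The set $\mathrm{Ell}(\gr)$ of these operators contains all classical
elliptic operators between vector bundles when $M$ is compact. For
noncompact $M$ it contains, after stabilization, those of order zero that
are bundle isomorphisms outside a compact set.

\subsection{Homotopy}

An operator $T$ on the Lie groupoid $\gr\times[0,1]$, which we call the
\emph{cylinder}, is a family $(T_\lambda)_{\lambda\in[0,1]}$ of operators on
$\gr$. Each restriction $T\mapsto T_\lambda$ is multiplicative and commutes
with $\Op$.

\begin{definition}
For $k\in\Nat\cup\{\infty\}$, the group $K_0^{h,k}(\gr)$ is the quotient of
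$K_0(C_c^k(\gr))$ in which the restrictions to $0$ and to $1$ of each element
of $K_0(C_c^k(\gr\times[0,1]))$ are identified.
\end{definition}

The $K$-theory of $C^*$-algebras is homotopy invariant, so $j$ factors as
\begin{equation}\label{chain}
K_0(\cc(\gr))\to K_0^{h,\infty}(\gr)\to K_0^{h,k}(\gr)\to K_0(C_r^*(\gr)).
\end{equation}
We write $\hind T$ for the image of $\ind T$ in $K_0^{h,\infty}(\gr)$.
Naturality of the index gives the principle on which the proof rests.
\begin{itemize}
\item[(H)] If $T$ is a quasi-isomorphism on the cylinder, then
$\hind T_0=\hind T_1$.
\end{itemize}

\section{The tangent groupoid}

The tangent groupoid is the deformation to the normal cone of $M$ in $\gr$,
\[
\gr^T=A\times\{0\}\ \sqcup\ \gr\times(0,1]\ \rightrightarrows\ M\times[0,1].
\]
A \emph{slice chart} is a chart $(x,y)$ of $\gr$ in which $M=\{y=0\}$. It
gives coordinates $(x,v,t)$ on $\gr^T$, with $y=tv$ for $t>0$. For a
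function $f$ on $\gr^T$ we write $f_t$ for its restriction at $t$.

\begin{definition}[\cite{CR1}]\label{schwartz}
A smooth function $f$ on $\gr^T$ belongs to $\src$ if it has the following
two properties.
\begin{itemize}
\item[(a)] For $t>0$ it vanishes outside a compact set
$K\subset\gr\times[0,1]$ whose slice at $t=0$ is contained in $M$.
\item[(b)] For each slice chart with domain $U$ and each
$\kappa\in\cc(U\times[0,1])$, all derivatives of $\kappa(x,tv,t)f(x,v,t)$
decay rapidly in $v$, uniformly in $(x,t)$.
\end{itemize}
The product is given by $(f*g)_0=f_0*g_0$ and $(f*g)_t=t^{-q}f_t*g_t$ for
$t>0$.
\end{definition}

The morphisms $f\mapsto\hat f_0\in\sw(A^*)\subset C_0(A^*)$ and
$f\mapsto f_1\in\cc(\gr)$ induce
\[
e_0:K_0(\src)\to K^0(A^*),\qquad e_1^{h,k}:K_0(\src)\to K_0^{h,k}(\gr).
\]

\begin{remark}
To write $K_0(\src)$, and so to state the theorem, one must know that $\src$
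is closed under the product. This is proved in \cite{CR2}; see also
\cite{DS}. For completeness, here is a direct check.

The function $f*g$ is smooth for $t>0$. It satisfies (a), with the product
of the two compact sets in the groupoid $\gr\times[0,1]$. It remains to
check smoothness and (b) for $(\gamma,t)$ near a point $(x_0,0)$ of
$M\times\{0\}$, in a given slice chart. By (a) for $g$, only arrows $\delta$
near $x_0$ then contribute to the integral of
$t^{-q}f_t(\gamma\delta^{-1})g_t(\delta)$. Write $\gamma=(x,y)$,
$\delta=\theta(s(\gamma),z)$ and $\gamma\delta^{-1}=(X,Y)$. Since $Y=y$ when
$z=0$, we have $Y=y+Lz$ for a smooth matrix $L$. Putting $y=tv$ and $z=tv'$,
and reading $g$ in the chart given by $\theta$, we get
\[
(f*g)(x,v,t)=\int f(X,v+Lv',t)\,g(s(\gamma),v',t)\,\rho\,dv'.
\]
Here $X$, $L$, $s(\gamma)$ and the Haar density $\rho$ are smooth functions
of $(x,tv,tv')$, which stays in a compact set. The formula also holds at
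$t=0$, because inversion acts by $-1$ on the normal bundle. Differentiating
the integrand produces factors of polynomial growth in $(v,v')$. They
multiply terms that decay rapidly in $(v+Lv',v')$, hence in $(v,v')$. This
gives smoothness and (b).
\end{remark}

\section{The Schwartz algebra acting on the cylinder}

From now on the parameter $t$ of the tangent groupoid and the parameter
$\lambda$ of the cylinder are related by
\[
t=\exp(1-1/\lambda),\qquad t=0\ \text{ for }\lambda=0.
\]
Thus $t$ is a smooth function of $\lambda\in[0,1]$, equal to $1$ at
$\lambda=1$. We have $dt/d\lambda=\lambda^{-2}t$, and
$\lambda^{-N}t^\varepsilon$ is bounded for all $N$ and all $\varepsilon>0$.

\subsection{Rescaled symbols}

For a smooth function $c(x,\xi,t)$ on $A^*\times[0,1]$, possibly independent
of $t$, define the smooth function
\[
\tilde c(x,\xi,\lambda)=c(x,t\xi,t).
\]
The map $c\mapsto\tilde c$ is multiplicative. In the next lemma, symbols are
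taken on the bundle $A^*\times[0,1]$ over $M\times[0,1]$, so their estimates
include derivatives in the parameter.

\begin{lemma}\label{rescale}
Let $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] If $c\in S^{\varepsilon-1}$, then $t\tilde c\in S^{\varepsilon-1}$.
\item[(b)] If $c\in S^{\varepsilon}$, then $\tilde c\in S^{\varepsilon}$.
In particular $\tilde c\in S^{0+}$ for $c\in S^0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to estimate derivatives for $\lambda>0$. The operator
$D=1+\xi\cdot\partial_\xi+t\partial_t$ preserves $S^{\varepsilon-1}$, and
$\partial_\lambda(t\tilde c)=\lambda^{-2}\,t\,\widetilde{Dc}$. Hence
$\partial_x^\beta\partial_\xi^\alpha\partial_\lambda^l(t\tilde c)$ is a
linear combination of terms
$\lambda^{-N}t^{1+|\alpha|}(\partial_\xi^\alpha c')(x,t\xi,t)$ with $c'$ of
order $\varepsilon-1$. Since $\jp{t\xi}\ge t\jp\xi$, each term is bounded by
a constant times
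\[
\lambda^{-N}t^{1+|\alpha|}\bigl(t\jp\xi\bigr)^{\varepsilon-1-|\alpha|}
=\lambda^{-N}t^{\varepsilon}\jp\xi^{\varepsilon-1-|\alpha|}
\le C\jp\xi^{\varepsilon-1-|\alpha|}.
\]

(b) By (a), $\partial_{\xi_i}\tilde c=t\,\widetilde{\partial_{\xi_i}c}$ has
order $\varepsilon-1$. This gives the estimates with $\alpha\ne0$. Those
with $\alpha=0$ follow by integrating along the segment from $0$ to $\xi$,
because $\varepsilon>0$ and $\tilde c(x,0,\lambda)$ is smooth.
\end{proof}

\subsection{Schwartz functions as pseudodifferential operators}

\begin{proposition}\label{Phi}
The formulas
\[
\Phi(f)_\lambda=t^{-q}f_t\quad(\lambda>0),\qquad \Phi(f)_0=\hat f_0|_M
\]
define an algebra morphism $\Phi:\src\to\Psi(\gr\times[0,1])$. The operator
$\Phi(f)$ has symbol $\tilde b$, where $b=\hat f_0$.
\end{proposition}

\begin{proof}
Each map $f\mapsto\Phi(f)_\lambda$ is linear and multiplicative, by the
definition of the product. So we only have to show that the family $\Phi(f)$
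is a pseudodifferential operator with the stated symbol.

Let $K$ be as in Definition \ref{schwartz}(a). Choose $\kappa\in\cc(\gr)$
supported in $\theta(\{|v|<1\})$ and equal to $1$ near the slice of $K$ at
$t=0$. As $K$ is compact, $(1-\kappa)f_t=0$ for small $t>0$. Hence the
family $h_\lambda=t^{-q}(1-\kappa)f_t$, with $h_0=0$, belongs to
$\cc(\gr\times[0,1])$.

Apply Definition \ref{schwartz}(b) to the charts given by $\theta$, with a
partition of unity on $M$. It shows that
$g(x,v,t)=(\kappa f_t)(\theta(x,tv))$ extends to an element of
$\sw(A\times[0,1])$, equal to $f_0$ at $t=0$. Let $c=\hat g$. For $t>0$ the
inverse Fourier transform of $\xi\mapsto c(x,t\xi,t)$ is
\[
t^{-q}g(x,v/t,t)=t^{-q}(\kappa f_t)(\theta(x,v)),
\]
which is supported where $\chi=1$. At $\lambda=0$ we have $\tilde c=b|_M$.
Therefore
\[
\Phi(f)=\Op(\tilde c)+h.
\]
By Taylor's formula, $c=b+tc'$ with $c'\in\sw(A^*\times[0,1])$. Lemma
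\ref{rescale} now gives $\tilde b\in S^{0+}$ and
$\tilde c-\tilde b=t\,\widetilde{c'}\in S^{-1/2}$.
\end{proof}

\section{Analytic index of order $k$}

For finite $k$ the following is the main theorem of \cite{CR1}.

\begin{theorem}\label{main}
Let $k\in\Nat\cup\{\infty\}$. There is a unique group morphism
\[
\ind_a^{h,k}:K^0(A^*)\to K_0^{h,k}(\gr)
\]
for which the diagram \eqref{diagram} commutes. It satisfies
$\ind_a^{h,k}\circ e_0=e_1^{h,k}$ on $K_0(\src)$.
\end{theorem}

\begin{proof}
Uniqueness holds because symbol classes generate $K^0(A^*)$. By
\eqref{chain}, it is enough to prove the rest for $k=\infty$.

\medskip\noindent\emph{Step 1: the morphism.}
Let $\sigma:E\to F$ be an elliptic symbol. Let $P:E\to F$ be an operator
with symbol $\sigma$, for instance $P_\sigma=F\Op(\sigma)E$. Then
$P_{\sigma'}$ inverts $P$ modulo operators of negative order, so $P$ is a
quasi-isomorphism by (P2). The same applies to
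$(1-\lambda)P+\lambda P_\sigma$ on the cylinder. By (H), $\hind P$ therefore
depends only on $\sigma$.

This function of $\sigma$ is additive and invariant under isomorphism, by
(K1). A smooth homotopy of elliptic symbols is an elliptic symbol for the
cylinder, so the function is homotopy invariant, by (H). It vanishes when
$\sigma$ is an isomorphism independent of $\xi$, because then
$P_\sigma=\sigma$. By (K3) there is a group morphism $\ind_a^{h,\infty}$
such that
\begin{equation}\label{def}
\ind_a^{h,\infty}[\sigma]=\hind P
\qquad\text{whenever $P:E\to F$ has symbol $\sigma$.}
\end{equation}

\medskip\noindent\emph{Step 2: the diagram.}
The image of $\hind P_\sigma$ in $K_0(C_r^*(\gr))$ is
$j(\ind P_\sigma)=\ind_a[\sigma]$, so the lower triangle commutes. For
operators of order zero, the upper part of the diagram is \eqref{def}.

Let $P:E\to F$ be elliptic of order $m\ne0$, with elliptic symbol $\sigma$;
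thus $M$ is compact. Choose an integer $N\ge3|m|$ and put
\[
\Lambda=E\Op\bigl(\jp{t\xi}^{-m/N}\bigr)E,\qquad
\Lambda'=E\Op\bigl(\jp{t\xi}^{m/N}\bigr)E.
\]
By Lemma \ref{rescale}(b) these are operators of order $1/3$ on the
cylinder. By (P1) they are inverse to each other modulo order $-1/3$. Since
$\Lambda_0=E$, (H) gives $\hind\Lambda_1=0$. The operator $P\Lambda_1^N$ has
symbol $\sigma$, so
\[
\hind P=\hind(P\Lambda_1^N)=\ind_a^{h,\infty}[\sigma].
\]

\medskip\noindent\emph{Step 3: the deformation formula.}
Every $w\in K_0(\src)$ has the form $[p]-[p_\infty]$, where $p$ is an
idempotent matrix over $\src^+$ with scalar part $p_\infty$. Put
\[
b=\hat p_0,\qquad E=b|_M.
\]
The idempotent $b$ is smooth on $B$. It equals $p_\infty$ on $\partial B$
and outside a compact set. Parallel transport along the radii of $B$, for
the connection $b\circ d$ on the range of $b$, gives matrices $u:E\to b$ and
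$u':b\to E$ over $\cc(B)^+$, with scalar part $p_\infty$, such that
\[
u'u=E,\qquad uu'=b,\qquad u|_M=E.
\]
Then $\sigma=p_\infty u:E\to p_\infty$ is an elliptic symbol. It is the
isomorphism $u$ followed by $p_\infty b:b\to p_\infty$, so (K1) and (K2)
give
\[
[\sigma]=[b]-[p_\infty]=e_0(w).
\]

We now make the same computation with operators. By Proposition \ref{Phi},
$\Phi(p)$ is an idempotent operator on the cylinder, with symbol $\tilde b$.
By Lemma \ref{rescale}(b) we can form
\[
T=\Phi(p)\Op(\tilde u)E:E\to\Phi(p),\qquad
Q=E\Op(\widetilde{u'})\Phi(p):\Phi(p)\to E.
\]
These have symbols $\tilde u$ and $\widetilde{u'}$, so $QT$ has symbol $E$
and $TQ$ has symbol $\tilde b$. Thus $QT-E$ and $TQ-\Phi(p)$ have negative
order, and $T$ is a quasi-isomorphism. At $\lambda=0$ both $\Phi(p)$ and
$\Op(\tilde u)$ equal $E$, so $T_0$ is the identity of $E$. By (H),
\[
\hind T_1=0,\qquad\text{where } T_1=p_1\Op(u)E:E\to p_1.
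\]
The matrix $p_1-p_\infty$ has entries in $\cc(\gr)$, so the composite
$(p_\infty p_1)T_1:E\to p_\infty$ has symbol $\sigma$. By \eqref{def}, (K1)
and (K2),
\[
\ind_a^{h,\infty}(e_0(w))=\hind(p_\infty p_1)+\hind T_1
=[p_1]-[p_\infty]=e_1^{h,\infty}(w).\qedhere
\]
\end{proof}

\begin{remark}
By uniqueness, $\ind_a^{h,k}$ is the morphism of \cite{CR1}. The deformation
formula also characterizes it, because $e_0$ is onto. We did not use this
surjectivity, and we recall its proof from \cite{CR3}. The algebroid of
$\gr^T$ is $A\times[0,1]$ as a vector bundle. So an elliptic symbol $\sigma$
defines an operator $P_\sigma$ on $\gr^T$, with index in $K_0(\cc(\gr^T))$.
Let $w$ be the image of this index in $K_0(\src)$. At $t=0$ the Fourier
transform turns $P_\sigma$ into $\sigma$ plus a Schwartz matrix, and (K1)
gives $e_0(w)=[\sigma]$.
\end{remark}

\end{document}
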